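\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Lip}[1]{\|#1\|_{\mathrm{Lip}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title[AF structure of toroidal orbifolds]{A direct proof of the AF structure of\\ noncommutative toroidal $\Z/4\Z$ orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The crossed product $A_\theta\rtimes\Z_4$ of the rotation algebra by the Fourier transform is shown to be AF, for every irrational $\theta$, without classification theory, the Universal Coefficient Theorem, or any computation of its $K$-theory. Division by the Weierstrass sigma function in Fock space produces Walters' Fourier invariant projection of trace $q|q\theta-p|$, together with its $q\times q$ matrix algebra. It also shows that on the complementary projection the generators are close to those of a rotation algebra in which one partial quotient of $\theta$ has been lowered. Repeating this step leads to parameters for which the K\"unneth formula for $C(\mathbb T^2)\rtimes\Z_4$ supplies the finite dimensional approximation.
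\end{abstract}

\maketitle

\section{INTRODUCTION}

Call two unitaries $x_1,x_2$ a \emph{$\theta$-pair} if $x_1x_2=e^{2\pi i\theta}x_2x_1$. The rotation algebra $A_\theta$ is generated by a universal $\theta$-pair $U_1,U_2$, and its Fourier transform is the automorphism $\sigma(U_1)=U_2$, $\sigma(U_2)=U_1^*$. We write $B_\theta=A_\theta\rtimes_\sigma\Z_4$, and $W\in B_\theta$ for the canonical unitary of order four implementing $\sigma$. Elliott asked whether $B_\theta$, or the orbifold $A_\theta^\sigma$, is AF when $\theta$ is irrational. We give short proofs of the two theorems with which Walters \cite{W1} approached this question.

\begin{theorem}\label{T1}
Let $\theta$ be irrational, and let $p/q$ be a reduced fraction with $q|q\theta-p|\le t_0<1$. Then $A_\theta$ contains a projection $e$ of trace $q|q\theta-p|$ such that, for $j=1,2$ and a constant $K$ depending only on $t_0$,
\begin{enumerate}
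\item $\sigma(e)=e$;
\item $\|eU_j-U_je\|\le 2K/q$;
\item $e$ is the unit of a $\sigma$-invariant subalgebra $\cM\cong M_q$;
\item $\dist(eU_je,\cM)\le K/q$.
\end{enumerate}
\end{theorem}

In \cite[\S\S7--8]{W1}, (2) and (4) are obtained in the form of limits as $q\to\infty$ with $t_0$ fixed.

\begin{theorem}\label{T2}
For every irrational $\theta$, the algebras $A_\theta\rtimes\Z_4$ and $A_\theta^\sigma$ are AF.
\end{theorem}

Walters proved Theorem \ref{T2} for a dense $G_\delta$ set of $\theta$. Echterhoff, L\"uck, Phillips and Walters \cite{ELPW} extended it to all irrational $\theta$, and to the other finite subgroups of $SL_2(\Z)$; the flip had been treated by Bratteli and Kishimoto \cite{BK}. The proofs in \cite{W1} and \cite{ELPW} establish tracial rank zero, verify the UCT, compute $K_*(B_\theta)$, and apply a classification theorem. In \cite{ELPW} the first three steps rest on the tracial Rokhlin property and the Baum--Connes conjecture. We know of no earlier proof for $\Z_4$ that avoids classification.

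None of these four steps occurs below. Beyond textbook facts, we use only the K\"unneth formula, for a tensor product of two subhomogeneous algebras, and Bratteli's local criterion \cite[Theorem 2.2]{Br}: a separable C*-algebra is AF if each finite subset lies arbitrarily close to a finite dimensional C*-subalgebra. Put
\[
\delta(\theta)=\inf_{\cN}\ \max\{\dist(U_1,\cN),\ \dist(U_2,\cN),\ \dist(W,\cN)\},
\]
where $\cN$ runs over the finite dimensional C*-subalgebras of $B_\theta$. By the criterion, it suffices to show that $\delta(\theta)=0$. We show that lowering a late partial quotient of $\theta$ cannot decrease $\delta$ by much, that such moves can create any prescribed block of partial quotients, and that certain blocks force $\delta$ to be small.

Several ingredients have a history. Our Fock space is a form of Rieffel's Heisenberg module \cite{R}. Its use for cutting down the generators goes back to Elliott and Q.~Lin \cite{EL}, and Gaussians were used by Boca \cite{Bo} to obtain Fourier invariant projections. The sigma function is the standard tool for sampling and interpolation on lattices \cite{Ly,SW,GL}, and formula \eqref{janssen} is an instance of the Rieffel--Janssen identity \cite{R,J}. The splitting of Section 3 is an analytic counterpart of an exact sequence of holomorphic bundles, of the kind Polishchuk \cite{P} used to compute $K_0(B_\theta)$. An equivariant factorization like \eqref{factor} appears in \cite{W2}, and \cite{W3} decomposes the class of the unit into approximately central matrix projections for a dense $G_\delta$ of parameters. Section 5 is in the spirit of the flip argument of Effros and Rosenberg \cite{ER} and of stable uniqueness \cite{DE}; the projection decomposed there is modelled on the Poincar\'e duality class of the torus (compare \cite{DuE}). No result of these papers is assumed. What we believe to be new is Propositions \ref{lower} and \ref{base} and their combination.

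The sections are arranged as follows.
\begin{itemize}
\item \emph{Section 2} sets up Fock space and a class of regular operators.
\item \emph{Section 3} splits Fock space by means of the sigma function.
\item \emph{Section 4} proves Theorem \ref{T1} and treats the complement $1-e$.
\item \emph{Section 5} shows that $\delta$ is small at certain special parameters.
\item \emph{Section 6} moves an arbitrary $\theta$ to these, proving Theorem \ref{T2}.
\end{itemize}

We write $\ee(t)=e^{2\pi it}$, $z\wedge w=\operatorname{Im}(\bar zw)$, $\omega_1=1$, $\omega_2=i$ and $\Lambda=\Z+i\Z$. The unit square in $\C$ is $\Omega$, and $dz$ is area measure. For a pair $x_1,x_2$ and $\lambda=\lambda_1+i\lambda_2\in\Lambda$, put $x^\lambda=x_1^{\lambda_1}x_2^{\lambda_2}$. The substitution $(U_1,U_2,W)\mapsto(U_2,U_1,W^*)$ exchanges $\theta$ with $-\theta$ and $\sigma$ with $\sigma^{-1}$. It converts our convention into that of \cite{W1}, shows that $\delta(-\theta)=\delta(\theta)$, and lets us assume $\theta>p/q$ whenever convenient.

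\section{THE FOCK SPACE FRAMEWORK}

For $\kappa>0$, let $F_\kappa$ be the Hilbert space of entire functions with
$\|f\|^2=\kappa\int_\C|f(z)|^2e^{-\pi\kappa|z|^2}dz<\infty$. The unitaries
\[
(T_wf)(z)=e^{\pi\kappa(\bar wz-|w|^2/2)}f(z-w),\qquad w\in\C,
\]
act irreducibly and satisfy $T_wT_{w'}=\ee(\tfrac\kappa2\,w\wedge w')T_{w+w'}$. The constant function $\one$ is a unit vector, and $k_w=T_w\one$ satisfies $\langle f,k_w\rangle=f(w)e^{-\pi\kappa|w|^2/2}$. On $F_\kappa$ define
\[
t_j=(-1)^{\lfloor\kappa\rfloor}T_{\omega_j},\qquad S_s=T_{s/\kappa}\quad(s\in\C),\qquad (Rf)(z)=f(-iz).
\]

Let $\cL=L^2(A_\kappa,\tau)$, where $\tau$ is the canonical trace. This space depends only on $\kappa$ modulo $1$. On it, let $t_j$ and $r_j$ be left and right multiplication by the generators, so that the monomials $t^\lambda$ form an orthonormal basis. Let $S_s$ multiply $t^\lambda$ by $\ee(s\wedge\lambda)$, and let $R$ be the unitary induced by $\sigma$.

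A \emph{$\kappa$-space} is a finite direct sum of copies of $\cL$ and of spaces $F_{\kappa'}$ with $\kappa'\equiv\kappa\pmod1$. On any $\kappa$-space, $t_1,t_2$ is a $\kappa$-pair on which $\Ad R$ acts as $\sigma$, and
\[
S_st_j=\ee(s\wedge\omega_j)\,t_jS_s,\qquad S_s^*=S_{-s},\qquad RS_sR^*=S_{is}.
\]
For an operator $x$ between $\kappa$-spaces put
\[
\Lip x=\|x\|+\sup_{s\ne0}\|S_sx-xS_s\|/|s|.
\]
This norm is submultiplicative and invariant under adjoints, and it is finite for each $S_s$. We call $x$ \emph{regular} if $\Lip x<\infty$ and $xt_j=t_jx$ for $j=1,2$. For example, $r_j$ is regular, because $S_sr_j=\ee(s\wedge\omega_j)r_jS_s$.

If $x$ is regular and $x^*x\ge c>0$, then its \emph{polar part} $x(x^*x)^{-1/2}$ is a regular isometry, whose Lipschitz norm is bounded in terms of $c$ and $\Lip x$. This follows from Cauchy's formula for $(x^*x)^{-1/2}$ and the identity $[S,y^{-1}]=-y^{-1}[S,y]y^{-1}$.

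\begin{lemma}\label{commutant}
Every regular operator $x$ on $F_\kappa$ belongs to $C^*(S_1,S_i)$.
\end{lemma}

\begin{proof}
The map $w\mapsto T_wxT_w^*$ is norm continuous and $\Lambda$-periodic. By Fej\'er's theorem, $x$ is in the closed span of the Fourier coefficients
\[
x_\lambda=\int_\Omega\ee(\lambda\wedge w)\,T_wxT_w^*\,dw,\qquad\lambda\in\Lambda.
\]
Conjugation by $T_w$ multiplies both $x_\lambda$ and $S_\lambda$ by $\ee(w\wedge\lambda)$. Irreducibility gives $x_\lambda\in\C S_\lambda$.
\end{proof}

Note that the scalar $x_0$ is the canonical trace $\tau(x)$. For $\xi\in F_\kappa$, define $C_\xi:\cL\to F_\kappa$ on the basis by $t^\lambda\mapsto t^\lambda\xi$, and put $C=C_\one$.

\begin{lemma}\label{synthesis}
Let $\kappa\ge\frac14$ and $0<\epsilon\le1$. If $|\xi(z)|\le Ae^{\pi(1-\epsilon)\kappa|z|^2/2}$, then $C_\xi$ is regular and $\Lip{C_\xi}\le c(\epsilon)A$, where $c(\epsilon)$ depends only on $\epsilon$.
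\end{lemma}

\begin{proof}
We have
\[
|\langle T_\lambda\xi,\xi\rangle|\le\kappa A^2\int_\C e^{-\pi\epsilon\kappa(|z|^2+|z-\lambda|^2)/2}dz
=A^2\epsilon^{-1}e^{-\pi\epsilon\kappa|\lambda|^2/4}.
\]
Summing over $\lambda$ bounds the Gram matrix $C_\xi^*C_\xi$, so $\|C_\xi\|\le c_1(\epsilon)A$.

Next, $S_sC_\xi-C_\xi S_s=C_{S_s\xi-\xi}S_s$. For fixed $z$, we have $(S_s\xi)(z)=G(s,\bar s)$, where
\[
G(s,s')=e^{\pi s'z-\pi ss'/2\kappa}\,\xi(z-s/\kappa)
\]
is entire. For $|s|,|s'|\le1$,
\[
|G(s,s')|\le Ae^{\pi(1-\epsilon)\kappa|z|^2/2+2\pi|z|+\pi/\kappa}\le c_2(\epsilon)A\,e^{\pi(1-\epsilon/2)\kappa|z|^2/2}.
\]
By the Schwarz lemma, for $|s|\le1$ the function $S_s\xi-\xi$ satisfies the hypothesis with constants $\epsilon/2$ and $2c_2(\epsilon)A|s|$. Apply the first estimate to it. For $|s|>1$ the bound on $\|C_\xi\|$ is enough.
\end{proof}

If $C_\xi$ is regular, then $x=C_\xi C_\xi^*$ is the sum of the rank one operators $\langle\,\cdot\,,T_\mu\xi\rangle T_\mu\xi$ over $\mu\in\Lambda$. Combining this sum with the integral over $\Omega$ gives
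\[
\langle x_\lambda\one,\one\rangle=\int_\C\ee(\lambda\wedge w)\,|\xi(-w)|^2e^{-\pi\kappa|w|^2}dw .
\]
Take first $\lambda=0$. Then take $\xi=\one$ and use $\langle S_\lambda\one,\one\rangle=e^{-\pi|\lambda|^2/2\kappa}$. This gives
\begin{align}
\tau(C_\xi C_\xi^*)&=\|\xi\|^2/\kappa,\label{trace}\\
CC^*&=\kappa^{-1}\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2/2\kappa}S_\lambda.\label{janssen}
\end{align}

\section{THE SPLITTING}

Let $\vartheta$ denote the Weierstrass sigma function of $\Lambda$ \cite[Ch.~XX]{WW}. It is entire, its zeros are simple and are exactly the points of $\Lambda$, and $\vartheta'(0)=1$. The symmetry of $\Lambda$ and Legendre's relation give
\begin{equation}\label{sigma}
\vartheta(iz)=i\vartheta(z),\qquad\vartheta(z+\omega_j)=-e^{\pi(\bar\omega_jz+1/2)}\vartheta(z).
\end{equation}
In particular, $|\vartheta(z)|e^{-\pi|z|^2/2}$ is $\Lambda$-periodic.

\begin{proposition}\label{split}
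\textup{(a)} For $\kappa\ge\kappa_0>1$ there is a regular isometry $J:\cL\to F_\kappa$ with $RJ=JR$, and $\Lip J$ is bounded in terms of $\kappa_0$.

\textup{(b)} For $\frac54\le\kappa\le\kappa_1$ there is also a regular isometry $J':F_{\kappa-1}\to F_\kappa$ with $RJ'=-iJ'R$ and $JJ^*+J'J'^*=1$, and $\Lip{J'}$ is bounded in terms of $\kappa_1$.
\end{proposition}

\begin{proof}
(a) Lemma \ref{synthesis} applies to $\one$ and to $g(z)=\vartheta(z)/z$, with $\epsilon=1-1/\kappa_0$. Since $g(0)=1$ and $g$ vanishes on the rest of $\Lambda$, we have $C^*C_g=1$. Hence $C_g^*C=1$ and $C^*C\ge\|C_g\|^{-2}$. Also $RC=CR$. Let $J$ be the polar part of $C$. The orthogonal complement of its range is $\ker C^*$, which consists of the functions in $F_\kappa$ that vanish on $\Lambda$.

(b) For entire $f$, put $\Theta f=\vartheta f$ and $\psi(z)=|f(z)|^2e^{-\pi(\kappa-1)|z|^2}$. Circular means of $|f|^2$ increase with the radius, so
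\[
\int_{|z-\lambda|<1/4}\psi\ \le\ e^{\pi\kappa_1/4}\int_{1/4<|z-\lambda|<1/2}\psi
\]
for $\lambda=0$. Replacing $f$ by $T_{-\lambda}f$ gives the same for all $\lambda\in\Lambda$. The function $|\vartheta(z)|e^{-\pi|z|^2/2}$ is bounded, and it is bounded away from zero outside the discs $|z-\lambda|<\frac14$. Therefore $\|\Theta f\|_{F_\kappa}$ and $\|f\|_{F_{\kappa-1}}$, finite or not, are comparable, with constants depending only on $\kappa_1$. So $\Theta:F_{\kappa-1}\to F_\kappa$ is bounded, is bounded below, and has range $\ker C^*$.

By \eqref{sigma}, $R\Theta=-i\Theta R$ and $T_{\omega_j}\Theta=-\Theta T_{\omega_j}$. The sign in the definition of $t_j$ turns the latter into $t_j\Theta=\Theta t_j$.

The definition of the norm of $F_{\kappa-1}$ says that $(\kappa-1)\int_\Omega C_{k_w}C_{k_w}^*\,dw=1$ weakly, where $k_w\in F_{\kappa-1}$. Thus
\[
\Theta=(\kappa-1)\int_\Omega C_{\vartheta k_w}C_{k_w}^*\,dw .
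\]
Since $|k_w(z)|\le e^{2\pi\kappa_1|z|}$ for $w\in\Omega$, Lemma \ref{synthesis} applies uniformly to $k_w\in F_{\kappa-1}$ and $\vartheta k_w\in F_\kappa$, with $\epsilon=\frac1{10}$. This bounds $\Lip\Theta$. Let $J'$ be the polar part of $\Theta$.
\end{proof}

For small $\kappa$ we need an embedding in the other direction. Put $\varphi(x)=\min(2x,1)$.

\begin{lemma}\label{small}
For $\frac14\le\kappa\le\frac23$ there are regular isometries $F_\kappa\to\cL$ that commute with $R$ and have uniformly bounded Lipschitz norms. Their range projections are $\varphi(h_\kappa)$, where $h_\kappa=\sum_\lambda\gamma_\lambda(\kappa)r^\lambda$, each $\gamma_\lambda$ is continuous, and $|\gamma_\lambda(\kappa)|=e^{-\pi\kappa|\lambda|^2/2}$.
\end{lemma}

\begin{proof}
Since $\sum_{\lambda\ne0}e^{-3\pi|\lambda|^2/4}<\frac12$, formula \eqref{janssen} gives $CC^*\ge\frac12$. Take the polar part of $C^*$. Its range projection is $\varphi(C^*C)$, and $h_\kappa=C^*C$ is right multiplication by $\sum_\lambda\langle\one,t^\lambda\one\rangle t^\lambda$.
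\end{proof}

\section{THE PROJECTION AND ITS COMPLEMENT}

Let $p/q$ be reduced, let $Q$ be a positive multiple of $q$, and let
\[
\theta=\frac pq+\frac1{\kappa Q^2},\qquad\kappa>0\text{ irrational}.
\]
The algebra $M_q$ is generated by a universal $p/q$-pair $v_1,v_2$ with $v_j^q=1$. Hence there is a unitary $w\in M_q$ with $w^4=1$, $wv_1w^*=v_2$ and $wv_2w^*=v_1^*$. For a $\kappa$-space $H$, define unitaries on $H\otimes\C^q$ by
\[
U_j^H=S_{\omega_j/Q}\otimes v_j .
\]
Conjugation by $R\otimes w$ acts on this pair as $\sigma$. We abbreviate $x\otimes1$ to $x$. For regular $x:H\to H'$,
\begin{equation}\label{almost}
\|U_j^{H'}x-xU_j^H\|\le\Lip x/Q .
\end{equation}

For $H=F_\kappa$ these unitaries form a $\theta$-pair. As $A_\theta$ is simple, we may identify them with $U_1,U_2$. For $H=\cL$ we call them $u_1,u_2$. They form a $p/q$-pair with $u_j^Q=1$, so $C^*(u_1,u_2)$ is finite dimensional, and it is $M_q$ when $Q=q$.

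\begin{lemma}\label{member}
If $x,y:F_\kappa\to H$ are regular, then $y^*(U^H)^\lambda x\in A_\theta$ for all $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Put $S=S_{1/Q}^{\lambda_1}S_{i/Q}^{\lambda_2}$, on either space. Then $y^*(U^H)^\lambda x=(y^*SxS^*\otimes1)U^\lambda$. The operator $y^*SxS^*$ is regular, because the scalars produced by moving $t_j$ past $S$ and $S^*$ cancel. Now use Lemma \ref{commutant} and the equation $S_{\omega_j}\otimes1=U_j^Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume $\theta>p/q$ and take $Q=q$, so that $\kappa^{-1}=q|q\theta-p|\le t_0$. With $J$ as in Proposition \ref{split}(a), put
\[
e=JJ^*,\qquad\cM=J\,C^*(u_1,u_2)\,J^*\cong M_q .
\]
Lemma \ref{member}, with $x=y=J^*$, shows that $\cM\subset A_\theta$. Since $RJ=JR$, we get (1) and (3). The regular isometry $J$ equals $C_\xi$ for the unit vector $\xi=J(t^0)$, so $\tau(e)=\kappa^{-1}$ by \eqref{trace}. By \eqref{almost}, applied to $J$ and $J^*$, both $U_je$ and $eU_j$ lie within $\Lip J/q$ of $Ju_jJ^*\in\cM$. This gives (2) and (4).
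\end{proof}

Since $\sigma$ is inner on $\cM$, this algebra also contains invariant projections of trace $k|q\theta-p|$ for $1\le k\le q$. These give the subprojections of \cite[Corollary 1.3]{W1}.

The same argument applies to the complement of $e$.

\begin{proposition}\label{lower}
There is an absolute constant $K_1$ such that, for irrational $\kappa\in[\frac54,9]$ and every positive multiple $Q$ of $q$,
\[
\delta\Big(\frac pq+\frac1{\kappa Q^2}\Big)\le\delta\Big(\frac pq+\frac1{(\kappa-1)Q^2}\Big)+\frac{K_1}Q .
\]
\end{proposition}

\begin{proof}
Call the two parameters $\theta$ and $\theta'$. For $H=F_{\kappa-1}$, the unitaries $U_j'=U_j^H$ generate $A_{\theta'}$. By Proposition \ref{split} and Lemma \ref{member}, the map $x\oplus y\mapsto JxJ^*+J'yJ'^*$ is a unital equivariant homomorphism $C^*(u_1,u_2)\oplus A_{\theta'}\to A_\theta$. By \eqref{almost}, it sends $u_j\oplus U_j'$ to within $(\Lip J+\Lip{J'})/Q$ of $U_j$. It extends to a homomorphism
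\[
\big(C^*(u_1,u_2)\rtimes\Z_4\big)\oplus B_{\theta'}\longrightarrow B_\theta
\]
sending $W\oplus W$ to $W$. The first summand is finite dimensional, and the inequality follows.
\end{proof}

\section{A K\"UNNETH ARGUMENT}

We use the following case of Schochet's theorem (\cite{S}, \cite[23.1.3]{Bl}). If $A$ and $D$ are separable, $A$ is of type I, and $K_*(A)$ is torsion free, then the product map $K_*(A)\otimes K_*(D)\to K_*(A\otimes D)$ is an isomorphism.

Call a matrix projection over $B_0\otimes B_{1/2}$ \emph{decomposable} if it is a finite direct sum $\bigoplus_lg_l\otimes f_l$, where $g_l$ and $f_l$ are matrix projections over $B_0$ and $B_{1/2}$ respectively.

\begin{lemma}\label{kunneth}
If $P$ is a matrix projection over $B_0\otimes B_{1/2}$, then $P\oplus1_m$ is Murray--von Neumann equivalent to a decomposable projection for some $m\ge1$.
\end{lemma}

\begin{proof}
We have $B_0=C(\C/\Lambda)\rtimes\Z_4$, the action being multiplication by $i$. Let $\Gamma\subset\C/\Lambda$ be the graph on which the real or the imaginary part is $0$ or $\frac12$. It has three orbits of vertices, with stabilizers $\Z_4,\Z_2,\Z_4$, joined consecutively by two free orbits of edges. So $K^0_{\Z_4}(\Gamma)$ and $K^1_{\Z_4}(\Gamma)$ are the kernel and cokernel of the map on representation rings
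\[
R(\Z_4)\oplus R(\Z_2)\oplus R(\Z_4)\to\Z^2,\qquad(x,y,z)\mapsto(\dim x-\dim y,\ \dim y-\dim z).
\]
They are $\Z^8$ and $0$. The complement of $\Gamma$ is a free orbit of open squares, with equivariant $K$-groups $\Z$ and $0$. Hence $K_0(B_0)=\Z^9$ and $K_1(B_0)=0$.

By the K\"unneth formula, $[P]+[P']=[P'']$ with $P'$ and $P''$ decomposable. The complement of $g\otimes f$ in an identity matrix is $(1-g)\otimes1+g\otimes(1-f)$. Adding such complements to both sides, we may assume that $P'$ is an identity matrix. The assertion now follows from the definition of $K_0$.
\end{proof}

\begin{proposition}\label{base}
There is an integer $m\ge1$ with the following property. Let $\theta_n=p_n/q_n+1/(\kappa_nq_n^2)$ be irrational, and let $d_np_n\equiv1\pmod{q_n}$. If
\[
q_n\to\infty,\qquad\kappa_n\to4m+\tfrac12,\qquad\ee(d_n/q_n)\to-1,
\]
then $\delta(\theta_n)\to0$.
\end{proposition}

\begin{proof}
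\emph{Step 1: the choice of $m$.}
By Lemma \ref{small} at $\kappa=\frac12$, the element $e_0=\varphi\big(\sum_\lambda\gamma_\lambda(\frac12)U^\lambda\big)$ is a $\sigma$-invariant projection in $A_{1/2}$. For $\zeta^4=1$ let $\pi_\zeta=\frac14\sum_{k=0}^3(\zeta W)^k$. These four projections in $B_{1/2}$ have sum $1$. Define
\[
\Delta:B_{1/2}\to B_0\otimes B_{1/2},\qquad U_j\mapsto U_j\otimes U_j,\quad W\mapsto W\otimes W,
\]
and choose $m$ by applying Lemma \ref{kunneth} to $\Delta(e_0\pi_1)$.

Put $N=4m+1$, and let $\rho\in M_N$ be diagonal, with first entry $1$ followed by the entries $(-i)^l$, $0\le l<4m$. The projection
\[
P_\infty=(e_0\oplus1_{4m})\cdot\tfrac14\sum_{k=0}^3(\rho\otimes W)^k\ \in M_N(B_{1/2})
\]
is the direct sum of $e_0\pi_1$ and $m$ copies of each $\pi_\zeta$. It is therefore equivalent to $e_0\pi_1\oplus1_m$. So there is a matrix $X$ over $B_0\otimes B_{1/2}$ with
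\begin{equation}\label{X}
X^*X=\Delta(P_\infty),\qquad XX^*=\bigoplus_lg_l\otimes f_l .
\end{equation}

\emph{Step 2: transfer to $\cL$.}
Take $n$ large, suppress it from the notation, and use Section 4 with $Q=q$. Applying Proposition \ref{split} $4m$ times identifies $F_\kappa$ with $F_{\kappa-4m}\oplus\cL^{4m}$. Apply Lemma \ref{small} to the first summand. The result is a regular isometry $Z:F_\kappa\to\C^N\otimes\cL$, with $\Lip Z$ bounded independently of $n$, such that
\[
ZR=(\rho\otimes R)Z,\qquad E:=ZZ^*=\varphi(h_{\kappa-4m})\oplus1_{4m}.
\]

Let $D=C^*(r_1,r_2,u_1,u_2)$, acting on $\cL\otimes\C^q$, with the automorphism $\sigma=\Ad(R\otimes w)$. It is the closed span of the monomials $r^\mu u^\lambda$. By Lemma \ref{member}, $x\mapsto Z^*xZ$ is a homomorphism $EM_N(D)E\to A_\theta$. It is equivariant for $\Ad\rho\otimes\sigma$, so it extends to a homomorphism
\[
EM_N(D\rtimes\Z_4)E\longrightarrow B_\theta .
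\]
With $\cW=\rho\otimes W$, this map sends $E\cW$ to $W$. By \eqref{almost}, it sends $Eu_jE$ to within $\Lip Z/q$ of $U_j$. It therefore suffices to find finite dimensional subalgebras of its domain whose distances from
\begin{equation}\label{three}
Eu_1E,\qquad Eu_2E,\qquad E\cW
\end{equation}
tend to zero.

The unitaries $r_1,r_2$ form a $(-\kappa)$-pair, $r_j$ commutes with $u_j$, and
\[
u_1r_2=\ee(1/q)\,r_2u_1,\qquad u_2r_1=\ee(-1/q)\,r_1u_2 .
\]
Since $dp\equiv1\pmod q$, the same relations with $u_1,u_2$ hold when $r_j$ is replaced by $c_j=u_j^d$. Thus $\tilde r_j=r_jc_j^*$ commutes with $C^*(u_1,u_2)=M_q$. The $c_j$ form a $d/q$-pair, so the $\tilde r_j$ form an $\alpha$-pair with $\alpha=-\kappa-d/q$, which is irrational. On both pairs $\sigma$ acts as the Fourier transform. Consequently $D=A_\alpha\otimes M_q$. Regarding $w$ as an element of this $M_q$ by means of $v_j\mapsto u_j$, we have
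\begin{equation}\label{factor}
D\rtimes\Z_4=B_\alpha\otimes M_q,\qquad r_j=\tilde r_j\otimes c_j,\qquad W=W_\alpha\otimes w,
\end{equation}
where $W_\alpha$ is the canonical unitary of $B_\alpha$. The hypotheses give $\ee(\alpha)\to1$.

\emph{Step 3: the three elements are compressions of matrices.}
Let $\varepsilon_{kl}$, $k,l\in\Z_4$, be matrix units for $M_4$, and let $s=\sum_k\varepsilon_{k+1,k}$. Define unitaries in $M_q\otimes M_4=M_{4q}$ by
\[
z_j=\sum_k\sigma^k(u_j)\otimes\varepsilon_{kk}\quad(j=1,2),\qquad z_3=1\otimes s^*.
\]
They commute with $w\otimes s$, and their commutators with $c_1\otimes1$ and $c_2\otimes1$ have norm at most $2\pi/q$. The element $Y=\frac12\sum_k\cW^kE\otimes\varepsilon_{k0}$ of $M_N(B_\alpha\otimes M_{4q})$ satisfies
\[
Y^*Y=E\otimes\varepsilon_{00},\qquad P:=YY^*=\tfrac14\sum_kE\cW^k\otimes s^k .
\]
Direct multiplication shows that $Y^*z_1Y$, $Y^*z_2Y$, $Y^*z_3Y$ are the elements \eqref{three}, tensored with $\varepsilon_{00}$.

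\emph{Step 4: passage to the limit.}
Restore the index $n$, and put
\[
\mathcal Q=\prod_n(B_{\alpha_n}\otimes M_{4q_n})\Big/\bigoplus_n(B_{\alpha_n}\otimes M_{4q_n}).
\]
In $\mathcal Q$, the sequences $\tilde r_1,\tilde r_2,W_\alpha$ satisfy the relations of $B_0$, and the sequences $c_1\otimes1$, $c_2\otimes1$, $w\otimes s$ satisfy those of $B_{1/2}$. The two triples commute, so they define a homomorphism $\Phi:B_0\otimes B_{1/2}\to\mathcal Q$. By Step 3, its range commutes with the sequences $z_1,z_2,z_3$.

By \eqref{factor}, $\Phi\Delta$ sends $U_j$ to the sequence $r_j$, and $W$ to the sequence $W\otimes s$. The coefficients $\gamma_\lambda(\kappa_n-4m)$ converge in $\ell^1(\Lambda)$ to $\gamma_\lambda(\frac12)$. Hence $\Phi\Delta(P_\infty)$ is the class of $(P_n)$.

Lift $\Phi(g_l\otimes1)$ to matrix projections $g_{l,n}$ over $B_{\alpha_n}$, and $\Phi(1\otimes f_l)$ to matrix projections $f_{l,n}$ over $M_{4q_n}$. By \eqref{X} and polar decomposition, $\Phi(X)$ has a lift $(X_n)$ such that, for large $n$,
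\[
X_n^*X_n=P_n,\qquad X_nX_n^*=G_n:=\bigoplus_lg_{l,n}\otimes f_{l,n}.
\]
Let $z$ be one of $z_1,z_2,z_3$, acting diagonally on matrices. Since $z$ commutes with $\Phi(X)$,
\[
\|X_nzX_n^*-G_nzG_n\|\to0 .
\]
But $G_nzG_n=\bigoplus_lg_{l,n}\otimes f_{l,n}zf_{l,n}$ lies in the finite dimensional C*-algebra
\[
\cN_n=\bigoplus_l\ \C g_{l,n}\otimes f_{l,n}M_{k_l}(M_{4q_n})f_{l,n},
\]
where $k_l$ is the size of $f_l$. The partial isometry $V_n=X_nY_n$ has range projection $G_n$, which is the unit of $\cN_n$, and initial projection $E_n\otimes\varepsilon_{00}$. Moreover $V_n^*(X_nzX_n^*)V_n=Y_n^*zY_n$. Thus the algebras $V_n^*\cN_nV_n$ provide the approximation required in Step 2.
\end{proof}

\section{THE AF STRUCTURE OF $A_\theta\rtimes\Z_4$}

Let $p_k/q_k$ be the convergents of $[a_0;a_1,\dots,a_k]$, where $k\ge1$. Recall that $p_kq_{k-1}-p_{k-1}q_k=(-1)^{k-1}$, and that for $x>0$
\begin{equation}\label{cf}
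[a_0;a_1,\dots,a_k,x]=\frac{p_k}{q_k}+\frac{(-1)^k}{\kappa q_k^2},\qquad\kappa=x+\frac{q_{k-1}}{q_k}.
\end{equation}

\begin{lemma}\label{move}
If $x'\in(\frac12,2)$ is irrational and $x-x'$ is a nonnegative integer, then
\[
\delta([a_0;a_1,\dots,a_k,x])\le\delta([a_0;a_1,\dots,a_k,x'])+8K_1/q_k .
\]
\end{lemma}

\begin{proof}
After changing the sign of the parameter if $k$ is odd, \eqref{cf} shows that we must lower $\kappa$ by the integer $x-x'$, ending at a value in $(\frac12,3)$. Assume $x\ne x'$, and write $x-x'=\sum_{l=0}^Lb_l4^l$ with all $b_l\in\{1,2,3,4\}$. Subtract the powers $4^l$ one at a time, largest first.

When $4^l$ is about to be subtracted from the current value $y$, we have $y\le3+\frac{16}34^l$. Also $y-4^l\ge4^{l-1}$, because what remains includes $4^{l-1}$ if $l\ge1$ and exceeds $\frac12$ if $l=0$. Thus $y/4^l\in[\frac54,9]$, and Proposition \ref{lower} applies to $y/4^l$ with $Q=2^lq_k$. The total error is at most $\sum_l4K_1/(2^lq_k)\le8K_1/q_k$.
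\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\theta=[a_0;a_1,a_2,\dots]$ be irrational. Call a replacement of $x$ by $x'$ as in Lemma \ref{move} a \emph{move}. One move reduces any chosen partial quotient to $1$. Two moves raise a partial quotient $b$ by one, at the expense of the next two:
\[
[\dots,b,a,c,y]\ \longrightarrow\ [\dots,b,a,1,y]\ \longrightarrow\ [\dots,b,0,1,y]=[\dots,b+1,y].
\]
Here $y>1$ is the remaining complete quotient, and the second move is permitted because $[0;1,y]\in(\frac12,1)$. So at most $2b$ moves set a chosen partial quotient equal to $b$, without altering its predecessors.

Let $m$ be as in Proposition \ref{base}. Given $n\ge1$ and an even $k\ge2$, working from left to right turns $\theta$ into an irrational number
\[
\theta_n=[a_0;a_1,\dots,a_k,\,n,\,2,\,4m,\,n,\dots]
\]
in at most $4(n+2m+1)$ moves. Each move has error at most $8K_1/q_k$. Choose $k$, depending on $n$, so large that
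\[
\delta(\theta)\le\delta(\theta_n)+1/n .
\]

Let $p/q=[a_0;a_1,\dots,a_k,n,2]$, and let $q'$ be the denominator of the preceding convergent. The index $k+2$ is even, so $d=-q'$ satisfies $dp\equiv1\pmod q$, and $\theta_n=p/q+1/(\kappa q^2)$ by \eqref{cf}. As $n\to\infty$ we have $q\to\infty$,
\[
\frac{q'}q=[0;2,n,a_k,\dots,a_1]\to\frac12,\qquad\kappa=[4m;n,\dots]+\frac{q'}q\to4m+\frac12 .
\]
Proposition \ref{base} gives $\delta(\theta_n)\to0$. Hence $\delta(\theta)=0$, and $B_\theta$ is AF. The algebra $A_\theta^\sigma$ is isomorphic to the corner of $B_\theta$ cut out by $\frac14\sum_kW^k$, so it is AF as well.
\end{proof}

\begin{remark}
The equation $K_1(B_0)=0$, used in Lemma \ref{kunneth}, is what separates $B_\theta$ from $A_\theta$ in this argument. For the dense $G_\delta$ statement of \cite{W1}, neither Proposition \ref{lower} nor Lemma \ref{move} is needed. Proposition \ref{base} applies directly to every $\theta$ whose expansion contains, for each $n$, the block $n,2,4m,n$ beginning at an odd index.
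\end{remark}

\end{document}
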